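\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Wc{\mathcal{W}}
\newcommand\Fc{\mathcal{F}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dv{\operatorname{div}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\head[1]{\medskip\noindent. \underline{#1}\par\medskip}
\newenvironment{pf}{\noindent Proof.}{ $\Box$\par\medskip}

\begin{document}

\title{\LARGE\bf Legendrian curvature and superrigidity of contact locally sub-symmetric spaces}
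\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that horizontal pseudoharmonic maps of finite energy, from complete irreducible contact locally sub-symmetric spaces of non-compact Hermitian type and higher rank into arbitrary contact metric manifolds with nonpositive Legendrian curvature, are horizontally totally geodesic. For the spaces with torsion modelled on $SO_0(d,2)/SO(d)$ and $CR$ targets, we find the exact range of the torsion in which this holds. We also show that negativity of the pseudo-Hermitian curvature of a compact non-Sasakian target gives no such rigidity.
\end{abstract}

\noindent{\bf Keywords:} Contact sub-symmetric spaces, Tanaka-Webster connection, pseudoharmonic maps, Legendrian curvature, geometric superrigidity.

\medskip\noindent{\bf Mathematical subject codes:} 32V05, 53C17, 53C24, 53C35, 53D10, 58E20

\section{Introduction}

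By a theorem of Mok, Siu and Yeung \cite{MSY} (see also \cite{JY}), a harmonic map from a compact quotient of an irreducible symmetric space of non-compact type and rank at least two into a manifold of nonpositive sectional curvature is totally geodesic. Petit \cite{Pe} studied the corresponding question for the contact sub-symmetric spaces of \cite{BFG} and a version of the pseudoharmonic maps of \cite{BDU}. His main result \cite[Theorem 6.1]{Pe} concerns a compact quotient $M$ of an irreducible torsionless space of non-compact Hermitian type other than $SU(d,1)/SU(d)$. It states that a horizontal pseudoharmonic map $\phi:M\to N$ satisfies $\nabla d\phi=0$ if $N$ is Sasakian with nonpositive pseudo-Hermitian \emph{complex} sectional curvature. Later, Dong \cite{Do} proved that pseudoharmonic maps between compact Sasakian manifolds preserve the Reeb foliations when the target has nonpositive horizontal sectional curvature (see \cite{CDRY} for Riemannian targets). As \cite{MSY} can then be applied transversally, we regard the passage from complex to real sectional curvature as known when both manifolds are Sasakian.

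The purpose of this article is to allow torsion on both sides and a non-integrable target, and to assume a sign for the Tanaka-Webster curvature only on the planes tangent to Legendrian submanifolds. We call this the Legendrian curvature. Even for Sasakian targets the assumption is strictly weaker than those above, since some holomorphic planes may be positively curved. The idea of averaging a Bochner formula over flats comes from \cite{MSY}. The point here is that flats are Legendrian, that horizontal maps preserve this property, and that all torsion terms vanish on such planes.

The article is organized as follows. Section 2 fixes the notation and defines the Legendrian curvature. Section 3 contains the algebra of flat pairs, for the torsionless spaces and for the family $g_k$, $0<k<1$, of sub-symmetric structures with torsion on $SO_0(d,2)/SO(d)$. Section 4 gives the Mok-Siu-Yeung type formula.

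In section 5 we prove the main result (Theorem \ref{main}). Let $M$ be complete, and either torsionless of higher rank or modelled on $g_k$ with $k^2<d/(d+2)$. Then every horizontal pseudoharmonic map of finite energy from $M$ into \emph{any} contact metric manifold with nonpositive Legendrian curvature sends horizontal Tanaka-Webster geodesics to horizontal Tanaka-Webster geodesics. If both manifolds are Sasakian, then $\nabla d\phi=0$, so Petit's theorem is a special case. The limiting case $k^2=d/(d+2)$ is also rigid for compact $M$ and $CR$ targets (Theorem \ref{limit}).

Section 6 shows that these statements are sharp. Rigidity fails for every $k^2>d/(d+2)$ (Theorem \ref{beyond}). The conclusion cannot be strengthened to $\nabla_Hd\phi=0$ for complete targets with torsion (Theorem \ref{vnot}). Neither the rank condition nor the curvature bound $0$ can be relaxed (Proposition \ref{rankone}).

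Finally, \cite{Pe} proposes the study of general strictly pseudoconvex $CR$ targets with nonpositive pseudo-Hermitian sectional curvature. In section 7 we show that rigidity fails in that class for every compact source, even with compact negatively curved targets (Theorem \ref{flex}). We do not discuss rigidity for reducible sources or for the other sub-symmetric families with torsion.

\section{Connection and Legendrian curvature on contact metric manifolds}

\head{Legendrian curvature}

Manifolds are connected and maps are smooth. Let $(M,\theta,\xi,J,g)$ be a contact metric manifold of dimension $2d+1$, with $H=\ker\theta$ and $\omega=d\theta=g(J\cdot,\cdot)$. The letters $X,Y$ denote vectors of $H$. The generalized Tanaka-Webster connection $\nabla$ (cf. \cite{Ta},\cite{We}) preserves $\theta$, $\xi$ and $g$. We put $\Tor(U,W)=\nabla_UW-\nabla_WU-[U,W]$ and $R(U,W)=[\nabla_U,\nabla_W]-\nabla_{[U,W]}$; both signs are opposite to those of \cite{Pe}. Then
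$$\Tor(X,Y)=\omega(X,Y)\xi,\qquad \Tor(\xi,X)=\tau X,$$
where $A=g(\tau\cdot,\cdot)=\frac12L_\xi g$ is symmetric and traceless. By the Koszul argument, $\nabla_XY$ is determined by metric compatibility and the first equation. For a horizontal field $W$, $\tr_H\nabla W$ is the Riemannian divergence.

We say that $M$ is $CR$ (always meaning strictly pseudoconvex) if $\nabla J=0$, and Sasakian if moreover $\tau=0$. In the Sasakian case the local leaf spaces of $\xi$ are K\"ahler, $\nabla$ is the pull-back of their Levi-Civita connection, and $R(\xi,\cdot)=0$.

\begin{Def} Let $K(X,Y)=g(R(X,Y)Y,X)$. A pair $X,Y\in H_x$ is Legendrian if $\omega(X,Y)=0$. We say that $M$ has nonpositive (resp. negative) Legendrian curvature if $K\leq0$ (resp. $K<0$) on all orthonormal Legendrian pairs.
\end{Def}

On a $CR$ manifold, the pseudo-Hermitian curvature $R^\Wc$ of \cite{Pe} is the $J$-invariant part of $R$ on $H$. It has the symmetries of a K\"ahler curvature tensor, and its sectional curvature is
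\begin{equation}\label{KW}
K^\Wc(X,Y)=\tfrac12\bigl(K(X,Y)+K(JX,JY)\bigr).
\end{equation}
On a Sasakian manifold $K=K^\Wc$.

\begin{Rem} On a Hermitian locally symmetric space $B$ of non-compact type, $K(X,Y)=-|[X,Y]|^2\leq-c\,\omega(X,Y)^2$ for some $c>0$, since $\omega(X,Y)$ is proportional to the central component of $[X,Y]$. Hence a Sasakian circle bundle over $B\times\C P^1$, with $\C P^1$ of curvature at most $c$, has nonpositive Legendrian curvature. It has positively curved planes at every point.
\end{Rem}

\head{Change of contact form}

For a function $u$ we write $u_X=du(X)$, $u_{X,Y}=\nabla^2_{X,Y}u$ and $\Lc u(X)=u_{X,X}+u_{JX,JX}$. The following transformation laws (cf. \cite{Le}) are needed only in sections 6 and 7.

\begin{Le}\label{conf} Let $M$ be $CR$, $\hat\theta=e^{2u}\theta$, and let $U$ be the horizontal gradient of $u$. Then $\hat\xi=e^{-2u}(\xi-2JU)$ and $\hat\nabla_XY=\nabla_XY+C(X,Y)$, where
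\begin{equation}\label{C}
C(X,Y)=u_XY+u_YX-g(X,Y)U-u_{JX}JY-u_{JY}JX-\omega(X,Y)JU.
\end{equation}
Moreover
\begin{equation}\label{Ahat}
\hat A(X,X)=A(X,X)+u_{X,JX}+u_{JX,X}-4u_Xu_{JX}.
\end{equation}
For a $g$-orthonormal Legendrian pair,
\begin{equation}\label{Khat}
e^{-2u}\hat K(X,Y)=K(X,Y)-u_{X,X}-u_{Y,Y}-|U|^2+u_X^2+u_Y^2-u_{JX}^2-u_{JY}^2,
\end{equation}
and, if $d\geq3$,
\begin{equation}\label{Hhat}
e^{-2u}\hat K^\Wc(X,JX)=K^\Wc(X,JX)-4\Lc u(X)-4|U|^2.
\end{equation}
\end{Le}

\begin{pf} The Reeb field is read from $d\hat\theta=e^{2u}(2du\wedge\theta+\omega)$. The tensor (\ref{C}) satisfies $g(C(X,Y),Y)=u_X|Y|^2$ and $C(X,Y)-C(Y,X)=-2\omega(X,Y)JU$, and these properties characterize $\hat\nabla$. Expanding $\frac12L_{\hat\xi}\hat g$ gives $A(X,X)+du(\xi)|X|^2+2u_{X,JX}-4u_Xu_{JX}$. This is (\ref{Ahat}), since $u_{JX,X}-u_{X,JX}=du(\xi)|X|^2$.

For a Legendrian pair $\Tor(X,Y)=0$, so $e^{-2u}\hat K-K$ is the scalar product of $X$ with
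$$(\nabla_XC)(Y,Y)-(\nabla_YC)(X,Y)+C(X,C(Y,Y))-C(Y,C(X,Y)).$$
The four terms contribute $-u_{X,X}$, $-u_{Y,Y}$, $2u_Y^2-|U|^2-2u_{JX}^2-2u_{JY}^2$ and $u_X^2-u_Y^2+u_{JX}^2+u_{JY}^2$. This gives (\ref{Khat}).

By the invariance of the Chern-Moser tensor \cite{We}, $e^{-2u}\hat R^\Wc-R^\Wc$ has no traceless part. Its sectional values are therefore $P(X,X)+P(Y,Y)$ on orthonormal Legendrian pairs and $8P(X,X)$ on $(X,JX)$, for some $J$-invariant symmetric form $P$. By (\ref{KW}) and (\ref{Khat}), $2P(X,X)=-\Lc u(X)-|U|^2$.
\end{pf}

\head{Horizontal maps}

Primes refer to a second contact metric manifold $N$, whose metric is also written $\la\cdot,\cdot\ra$. A map $\phi:M\to N$ is horizontal if $d\phi(H)\subset H'$, that is, if $\phi^*\theta'=f\theta$ for a function $f$. We then put
$$\sigma=d\phi|_H,\qquad v=d\phi(\xi)-f\xi',\qquad h(X,Y)=\tfrac12\bigl((\nabla_X\sigma)Y+(\nabla_Y\sigma)X\bigr).$$
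All three take values in $\phi^*H'$. Differentiating $\phi^*\theta'=f\theta$ gives
\begin{equation}\label{symp}
\omega'(\sigma X,\sigma Y)=f\omega(X,Y),\qquad\omega'(\sigma X,v)=df(X).
\end{equation}
In particular $\sigma$ preserves Legendrian pairs. The antisymmetrization of $\nabla d\phi$ is $\phi^*\Tor'-d\phi\circ\Tor$, whose $H'$-component gives
\begin{equation}\label{str}
(\nabla_X\sigma)Y=h(X,Y)-\tfrac12\omega(X,Y)v,\qquad(\nabla_\xi\sigma)X=\nabla_Xv+f\tau'\sigma X-\sigma\tau X.
\end{equation}
The energy of $\phi$ is $\frac12\int_M|\sigma|^2$. By \cite[section 5]{Pe}, a horizontal map is pseudoharmonic if and only if
$$\tr_Hh=0\quad\mbox{and}\quad\tr_H\phi^*A'=0.$$
Our rigidity theorems use only the first equation, and our counterexamples satisfy both. We call $\phi$ \emph{horizontally totally geodesic} if $h=0$. Equivalently, $\phi$ maps horizontal $\nabla$-geodesics to horizontal $\nabla'$-geodesics.

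\section{Flat pairs in contact sub-symmetric spaces}

\head{Torsionless spaces}

Let $\Omega$ be an irreducible Hermitian symmetric space of non-compact type, of complex dimension $d$ and rank $r$. A Sasakian manifold is \emph{of type} $\Omega$ if its local leaf spaces are holomorphically isometric to open sets of $\Omega$. The sources in \cite[Theorem 6.1]{Pe} are compact of type $\Omega$ with $r\geq2$. We assume $r\geq2$ unless otherwise stated.

Let $V=T_o\Omega$, with Hermitian product $(\cdot|\cdot)$ of real part $g$, and let $L$ be the connected isotropy group. We recall some facts from \cite[\S\S2--5]{Lo}. There is an $L$-equivariant Jordan triple product $\{x,y,z\}=D(x,y)z$, complex bilinear and symmetric in $x,z$, with $D(x,y)^*=D(y,x)$. Up to a positive factor, which plays no role below,
\begin{equation}\label{RJ}
R(x,y)=D(y,x)-D(x,y).
\end{equation}
A tripotent is a vector with $\{e,e,e\}=2e$. The space $V$ is the sum of the eigenspaces $V_j(e)$, $j=0,1,2$, of $D(e,e)$. A nonzero tripotent is minimal if $V_2(e)=\C e$. We normalize so that minimal tripotents have length one; then $\{e,y,e\}=2(e|y)e$. Two tripotents are orthogonal if $D(e_1,e_2)=0$.

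\begin{itemize}
\item[(a)] Every vector is $L$-conjugate to $\sum t_je_j$ with $t_j$ real, where $e_1,\dots,e_r$ are fixed orthogonal minimal tripotents. The group $L$ can permute the $e_j$ and multiply them by independent phases.
\item[(b)] The set $\Fc$ of pairs of orthogonal minimal tripotents is a single $L$-orbit. So is the set of minimal tripotents, whose tangent space at $e$ is $\R ie\oplus V_1(e)$. The stabilizer of $e$ acts irreducibly on $V_0(e)$.
\item[(c)] For $(e_1,e_2)\in\Fc$, the map $y\mapsto\{e_1,y,e_2\}$ is isometric on $V_1(e_1)\cap V_1(e_2)$, a space of dimension $a\geq1$, and vanishes on its orthogonal complement.
\item[(d)] We have $\tr D(x,y)=p\,(x|y)$ with $p\geq a+2$. For $e$ minimal, $n_0:=\dim V_0(e)=d+1-p\geq1$.
\end{itemize}

A pair $(X,Y)$ is \emph{flat} if it is orthonormal and Legendrian and $R(X,Y)=0$. The pairs of $\Fc$ are flat. If $\E$ denotes integration against a finite positive measure on flat pairs, we put, for a symmetric bilinear form $h$ with values in a Euclidean space,
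\begin{equation}\label{Q}
Q(h)=\E\bigl[\,|h(X,Y)|^2-\la h(X,X),h(Y,Y)\ra\bigr].
\end{equation}
Positivity of such averages is the algebraic ingredient of \cite{MSY}. We give a proof, without case distinctions, of the version that we need.

\begin{Prop}\label{pos} For the $L$-invariant probability measure on $\Fc$, the form $Q$ is positive definite on traceless symmetric forms.
\end{Prop}

\begin{pf} We may suppose $h$ real valued. Define a self-adjoint operator $T$ of $V\otimes V$ by $(T(x\otimes z)|y\otimes w)=(\{x,y,z\}|w)$. It vanishes on $\wedge^2V$ and has trace $pd$. By (a), the invariant real quartics on $V$ are spanned by $|x|^4$ and
$$P_4(x)=\tfrac12(T(x\otimes x)|x\otimes x)=\sum t_j^4.$$
An operator of $S^2V$ is determined by its quadratic form on the vectors $x\otimes x$. Hence the commutant of $L$ in $S^2V$ is spanned by $1$ and $T$.

We have $T(e_1\otimes e_1)=2e_1\otimes e_1$. The unit vector $w=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$ satisfies $(Tw|w)=0$ and, by (c), $|Tw|^2=2a$. So $T^2-2a$ is a multiple of $T$ on $S^2V$, and the eigenvalues of $T$ are $2$ and $-a$ (as in \cite{CV},\cite{Bo1}). The two eigenspaces are the only nonzero proper invariant subspaces, and $w$ lies in neither. Thus:
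\begin{equation}\label{span}
\mbox{a complex symmetric bilinear form vanishing on all pairs of $\Fc$ is zero.}
\end{equation}

The $J$-invariant and $J$-anti-invariant forms are $Q$-orthogonal, because $J\in L$. If $h=\re b$ with $b$ complex bilinear, averaging over phases gives $Q(h)=\frac12\E|b(e_1,e_2)|^2$, which is positive for $b\neq0$ by (\ref{span}).

It remains to treat $h(x,y)=\re(Sx|y)$ with $S$ Hermitian and traceless. Define a linear operator $\rho$ on Hermitian operators by $\rho(xx^*)=D(x,x)$. Then $\tr(\rho(S)S')=\tr(T(S\otimes S'))$, so $\rho$ is self-adjoint. By (d) it preserves traceless operators. By (\ref{RJ}) it is a negative multiple of the curvature operator of $\Omega$ on $(1,1)$-forms, so $\rho\geq0$.

Put $\kappa=a/2$ and $\nu=d(p+\kappa(d+1))$, the trace of $T+a$ on $S^2V$. The average of the projections onto the lines $\C\,e_1\otimes e_1$ is invariant, has trace one, and has image in $\ker(T-2)$. It therefore equals $(T+a)/\nu$ on $S^2V$. For traceless $S,S'$ this yields
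\begin{equation}\label{mom}
\nu\,\E\bigl[(Se_1|e_1)(S'e_1|e_1)\bigr]=\tr\bigl((\rho+\kappa)(S)\,S'\bigr).
\end{equation}
Let $E_1=\E\,h(e_1,e_1)^2$, $E_2=\E\,h(e_1,e_1)h(e_2,e_2)$ and $E_3=\E\,h(e_1,e_2)^2$, so that $Q(h)=E_3-E_2$. The projection onto $V_0(e_1)$ is $1-D(e_1,e_1)+e_1e_1^*$. Averaging first over $e_2$ and using (b), we get
\begin{equation}\label{E2}
n_0E_2=\E\bigl[(Se_1|e_1)\,((1-\rho)(S)e_1|e_1)\bigr].
\end{equation}
Next write $\int_Lh(lx,lx)^2dl=\alpha|x|^4+\beta P_4(x)$. Evaluation at $se_1+te_2$ gives $\alpha+\beta=E_1$ and $\alpha=E_2+2E_3$. Averaging over the unit sphere gives $\frac{\tr S^2}{d(d+1)}=\alpha+\frac{p\beta}{d+1}$. Therefore
$$\tfrac1d\tr S^2=n_0(E_2+2E_3)+pE_1,\qquad 2n_0Q(h)=\tfrac1d\tr S^2-pE_1-3n_0E_2.$$
With (\ref{mom}) and (\ref{E2}) this becomes
$$2n_0\nu\,Q(h)=\tr\bigl(\Psi(\rho)(S)\,S\bigr),\qquad\Psi(\mu)=\kappa n_0+(1-\mu)(p-3\kappa-3\mu).$$
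It thus suffices to consider an eigenvector $S$ of $\rho$, with eigenvalue $\mu\geq0$. If $\mu>1$, then $E_2<0$ by (\ref{mom}) and (\ref{E2}), so $Q(h)>0$. If $0\leq\mu\leq1$, the inequalities $n_0\geq1$, $p\geq2+2\kappa$ and $\kappa\geq\frac12$ give
$$\Psi(\mu)\geq\kappa\mu+(1-\mu)(2-3\mu)\geq3\mu^2-\tfrac92\mu+2>0.$$
Hence the result.
\end{pf}

\begin{Le}\label{scalar} Let $q$ be a real symmetric bilinear form on $V$ such that $q(R(X,Y)Y,Y)=0$ and $q(R(X,Y)Y,X)\leq0$ for all Legendrian pairs. Then $q$ is a multiple of $g$.
\end{Le}

\begin{pf} Let $\re b$ be the $J$-anti-invariant part of $q$. For $(e_1,e_2)\in\Fc$ and $t\in\R$, the pair $X=e_1+e_2$, $Y=(1+it)(e_1-e_2)$ is Legendrian, and (\ref{RJ}) gives $R(X,Y)Y=4it(1+it)X$. So $t\,q(iX,X)\leq t^2q(X,X)$ for all $t$, whence $\im b(X,X)=0$. Varying the phases of $e_1$ and $e_2$ gives $b(e_1,e_2)=0$. By (\ref{span}), $b=0$ and $q$ is Hermitian.

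For $e$ minimal and $X\in V_1(e)$ we have $R(X,e)e=-X$, so $q(X,e)=0$. By (b), $q(e,e)$ is a constant $c$ on the minimal tripotents. The form $q-cg$ is then traceless, by averaging, and it vanishes by (\ref{mom}).
\end{pf}

\head{Spaces with torsion}

Now let $\Omega=SO_0(d,2)/SO(d)\times SO(2)$ with $d\geq3$. Here $V=\C^d$, the group $SO(d)$ acts by real matrices, and $SO(2)$ acts by scalars. The planes of zero curvature form one $L$-orbit. They are spanned by the flat pairs
\begin{equation}\label{flats}
(e^{it}e,\;ie^{it}e'),\qquad t\in\R,\quad e,e'\in\R^d\mbox{ orthonormal}.
\end{equation}
On the Sasakian manifold $SO_0(d,2)/SO(d)$ the splitting $\C^d=\R^d\oplus i\R^d$ defines an invariant splitting $H=H^+\oplus JH^+$. For $0\leq k<1$, the metric on $H$
$$g_k(x+iy,x+iy)=(1-k^2)^{-1/2}\bigl((1-k)|x|^2+(1+k)|y|^2\bigr)$$
is associated to $\theta$. It is sub-symmetric, by means of the Cartan involution. It has nonzero torsion for $k>0$, because the Reeb flow rotates the splitting (cf. \cite{BFG},\cite{LL}).

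\begin{Def} For $0<k<1$, a contact metric manifold is of type $(\Omega,k)$ if it is locally isomorphic to $(SO_0(d,2)/SO(d),\theta,g_k)$, $d\geq3$.
\end{Def}

On such a manifold the Sasakian metric $g=g_0$ is globally defined, being on $H$ a constant linear combination of $g_k$ and $L_\xi^2g_k$. So is the splitting of $H$. By the Koszul argument, the Tanaka-Webster connections of all the $g_k$ agree, in horizontal directions, with the canonical connection of the homogeneous space. Thus the splitting is parallel along $H$, and the tensor $h$ of a horizontal map does not depend on $k$.

\emph{From now on $g,J,\nabla,R$ refer to the Sasakian structure of the source.} The metric $g_k$ enters only through the equation $\tr_{g_k}h=0$. Completeness and finiteness of the energy mean the same for $g$ and $g_k$.

Any symmetric form $h$ on $\C^d$ can be written
$$h(x+iy,x+iy)=h_1(x,x)+h_1(y,y)+h_2(x,x)-h_2(y,y)+2h_3(x,y)+2h_4(x,y),$$
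with $h_1,h_2,h_3$ symmetric and $h_4$ skew on $\R^d$. For $j\leq3$ put $h_j=m_jg+h_j^0$ with $h_j^0$ traceless. Then
\begin{equation}\label{trk}
\tr_{g_k}h=2d(1-k^2)^{-1/2}(m_1+km_2).
\end{equation}
Let $\E_t$ be the uniform average over the pairs (\ref{flats}) with $t$ fixed. Let $\|s\|^2$ be the average of $|s(e,e')|^2$. This defines a norm on traceless symmetric forms and on skew forms.

\begin{Prop}\label{posk} For $\E=\E_0+\epsilon\E_{\pi/4}$ we have
\begin{equation}\label{Qk}
\begin{split}
Q(h)={}&(1+\epsilon)\bigl(\|h_4\|^2+\tfrac2d\|h_1^0\|^2\bigr)+\bigl(\epsilon-\tfrac2d\bigr)\|h_2^0\|^2+\bigl(1-\tfrac{2\epsilon}d\bigr)\|h_3^0\|^2\\
&+\epsilon|m_3|^2+|m_2|^2-(1+\epsilon)|m_1|^2.
\end{split}
\end{equation}
If $k^2<d/(d+2)$ and $\epsilon$ is slightly larger than $2/d$, then $Q$ is positive definite on $g_k$-traceless forms.
\end{Prop}

\begin{pf} For $s$ symmetric and traceless, let $\alpha$ and $\beta$ be the averages of $|s(e,e)|^2$ and $\la s(e,e),s(e',e')\ra$. Then $\alpha+(d-1)\beta=0$. Replacing $e,e'$ by $(e\pm e')/\sqrt2$ gives $2\|s\|^2=\alpha-\beta$. So $\beta=-\frac2d\|s\|^2$, and the contribution of $\E_0$ is
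$$\|h_4\|^2+\|h_3^0\|^2+\tfrac2d\bigl(\|h_1^0\|^2-\|h_2^0\|^2\bigr)+|m_2|^2-|m_1|^2.$$
Multiplication by $e^{i\pi/4}$ fixes $h_1,h_4$ and replaces $(h_2,h_3)$ by $(h_3,-h_2)$. This gives (\ref{Qk}). When $m_1=-km_2$, the form is positive definite provided $2/d<\epsilon<d/2$ and $(1+\epsilon)k^2<1$.
\end{pf}

\section{A Mok-Siu-Yeung type formula for horizontal maps into contact metric manifolds}

Let $M$ be of type $\Omega$ or $(\Omega,k)$. The measure of Proposition \ref{pos}, respectively \ref{posk}, is defined on each fibre of $H$ and is preserved by parallel transport along horizontal curves. For a horizontal map $\phi$ we define the horizontal vector field
$$W=\E\bigl[\la(\nabla_Y\sigma)Y,\sigma X\ra X-\la(\nabla_X\sigma)Y,\sigma X\ra Y\bigr].$$

\begin{Prop}\label{MSY} For any horizontal map from $M$ to any contact metric manifold,
\begin{equation}\label{div}
\dv W=\E\,K'(\sigma X,\sigma Y)-Q(h),
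\end{equation}
and $|W|\leq C|h||\sigma|$ with $C$ constant.
\end{Prop}

\begin{pf} The tensor $\E[X\otimes X\otimes Y\otimes Y]$ is parallel along $H$. Hence $\dv W$ is the average of
$$\la(\nabla^2_{X,Y}\sigma-\nabla^2_{Y,X}\sigma)Y,\sigma X\ra+\la(\nabla_Y\sigma)Y,(\nabla_X\sigma)X\ra-\la(\nabla_X\sigma)Y,(\nabla_Y\sigma)X\ra.$$
For a Legendrian pair $\Tor(X,Y)=0$, and the Ricci identity reads
\begin{equation}\label{Ricci}
(\nabla^2_{X,Y}\sigma-\nabla^2_{Y,X}\sigma)Y=R'(\sigma X,\sigma Y)\sigma Y-\sigma R(X,Y)Y.
\end{equation}
The last term vanishes for a flat pair. By (\ref{str}), $\nabla\sigma$ coincides with $h$ on the span of a Legendrian pair. Both assertions follow.
\end{pf}

\section{Rigidity results for horizontal pseudoharmonic maps}

\begin{Th}\label{main} Let $M$ be complete, and either of type $\Omega$ with $\Omega$ of rank at least two, or of type $(\Omega,k)$ with $k^2<d/(d+2)$. Let $N$ be any contact metric manifold with nonpositive Legendrian curvature. Let $\phi:M\to N$ be a horizontal pseudoharmonic map of finite energy. Then:\\
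(i) $\phi$ is horizontally totally geodesic, and $|d\phi(X)|^2=c\,g(X,X)$ on $H$ for a constant $c\geq0$.\\
(ii) If $N$ is $CR$, then $\phi^*\theta'=f\theta$ with $f$ constant.\\
(iii) If $N$ is Sasakian, then $d\phi(\xi)=f\xi'$ and $\nabla d\phi=0$.\\
Here $g$ and $\nabla$ belong to the Sasakian structure of $M$.
\end{Th}

\begin{pf} (i) By Propositions \ref{pos} and \ref{posk}, $Q(h)\geq\delta|h|^2$ for a constant $\delta>0$. By (\ref{symp}), the curvature term of (\ref{div}) is nonpositive. So for a compactly supported function $\chi$,
$$\delta\int\chi^2|h|^2\leq-\int\chi^2\dv W\leq2C\int|\chi||d\chi||h||\sigma|,$$
and therefore $\delta^2\int\chi^2|h|^2\leq4C^2\int|d\chi|^2|\sigma|^2$. By completeness we can let $\chi\to1$ with $\sup|d\chi|\to0$. Hence $h=0$, that is,
\begin{equation}\label{h0}
(\nabla_X\sigma)Y=-\tfrac12\omega(X,Y)v.
\end{equation}
It follows that $(\nabla^2_{X,Y}\sigma)Z=-\frac12\omega(Y,Z)\nabla_Xv$. For every Legendrian pair, (\ref{Ricci}) now gives
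\begin{equation}\label{RR}
R'(\sigma X,\sigma Y)\sigma Y=\sigma R(X,Y)Y.
\end{equation}
Thus $q=\la\sigma\cdot,\sigma\cdot\ra$ satisfies the assumptions of Lemma \ref{scalar} at each point, and $q=cg$ for a function $c$. By (\ref{h0}), $dc(X)|X|^2=(\nabla_Xq)(X,X)=0$. Since $H$ is bracket generating, $c$ is constant. Then $0=(\nabla_Xq)(Y,Y)=-\omega(X,Y)\la v,\sigma Y\ra$, so that
\begin{equation}\label{perp}
v\perp\sigma(H).
\end{equation}

(ii) Here $\nabla'\omega'=0$. Given $X$, choose a unit vector $Y$ orthogonal to $X$ and $JX$. Differentiate the first equation of (\ref{symp}) in the direction $X$ and evaluate on $(Y,JY)$. By (\ref{h0}) we get $df(X)=0$. So $f$ is constant, and by (\ref{symp}) the pair $(\sigma X,v)$ is Legendrian.

(iii) Now $(\nabla_\xi\sigma)X=\nabla_Xv$ by (\ref{str}), while $(\nabla^2_{\xi,X}\sigma)X=0$ by (\ref{h0}). Since $R(\xi,\cdot)$ and $R'(\xi',\cdot)$ vanish, the Ricci identity for $X$ and $\xi$ gives
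$$\nabla^2_{X,X}v=R'(\sigma X,v)\sigma X.$$
Consider $w=|v|^2$ along a horizontal $\nabla$-geodesic with unit velocity $X$. This geodesic is defined on all of $\R$. By (ii),
$$w''=2|\nabla_Xv|^2-2K'(\sigma X,v)\geq2|\nabla_Xv|^2.$$
Differentiating (\ref{perp}) gives $\la\nabla_Xv,\sigma JX\ra=w/2$, so $c|\nabla_Xv|^2\geq w^2/4$. Hence $2c\,w''\geq w^2$.

If $c=0$, then $w=0$. If $c>0$ and $w\not\equiv0$, we may suppose after reparametrizing that $w'(0)>0$. Then $c\,w'^2\geq c\,w'(0)^2+\frac13(w^3-w(0)^3)$ for positive times, and $w$ blows up in finite time, which is absurd. So $v=0$. By (\ref{str}), $\nabla\sigma=0$ in all directions. Since $d\phi=\sigma+f\theta\otimes\xi'$ with $f$ constant, $\nabla d\phi=0$.
\end{pf}

\begin{Cor} If moreover $N$ has negative Legendrian curvature, then $\phi$ is constant.
\end{Cor}

\begin{pf} If $c>0$, then by (\ref{RR}) the image of a flat pair spans a Legendrian plane of zero curvature. So $\sigma=0$, and $\phi$ is constant because $H$ is bracket generating.
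\end{pf}

When $k^2=d/(d+2)$, the form $Q$ is only semi-definite. We obtain the missing information by applying the formula to nearby maps.

\begin{Th}\label{limit} The conclusions of Theorem \ref{main} also hold if $M$ is compact of type $(\Omega,k)$ with $k^2=d/(d+2)$, and $N$ is a $CR$ manifold with nonpositive Legendrian curvature.
\end{Th}

\begin{pf} Take $\epsilon=2/d$ in (\ref{Qk}). For every symmetric form,
\begin{equation}\label{Qlim}
Q(h)=Q_1(h_1^0,h_3,h_4)+|m_2|^2-k^{-2}|m_1|^2,
\end{equation}
with $Q_1$ positive definite. For our map put $\eta=m_2$, a section of $\phi^*H'$. Then $m_1=-k\eta$ by (\ref{trk}). Integrating (\ref{div}), we get $h_1^0=h_3=h_4=0$. We will show that $\eta=0$. Then $\tr_gh=0$, and Theorem \ref{main} for the Sasakian structure concludes the proof.

We first claim that $\omega'(\eta,\sigma X)=0$ for all $X$. Differentiating (\ref{symp}) gives, for Legendrian pairs,
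$$\omega'(h(X,X),\sigma Y)=\omega'(h(X,Y),\sigma X).$$
Let $e,e'\in H^+$ be orthonormal and let $\ell=\omega'(\cdot,\sigma(ie'))$. Apply this identity to $(e,ie')$, to $(ie,ie')$, and, to first order in $t$, to $(e'+te,\,i(e-te'))$. We obtain
\begin{gather*}
\ell(m_1+h_2(e,e))=0,\qquad\ell(m_1-h_2(e,e))=-\omega'(h_2(e,e'),\sigma(ie)),\\
\ell(m_1+h_2(e',e'))=2\omega'(h_2(e,e'),\sigma(ie)).
\end{gather*}
Hence $\ell(h_2(e,e))=-\ell(m_1)$ and $\ell(h_2(e',e'))=-5\ell(m_1)$. Summing over an orthonormal basis containing $e'$ gives $(d-(d+4)k)\,\ell(\eta)=0$. Since $k>k^2>d/(d+4)$, we get $\ell(\eta)=0$. Exchanging $H^+$ and $JH^+$ changes the sign of $h_2$ and gives $(d+(d+4)k)\,\omega'(\eta,\sigma e')=0$. This proves the claim.

Now let $\phi_s=\exp^{\nabla'}(s\eta)$ for small $s$. Let $\sigma_s$ be the $H'$-component of $d\phi_s|_H$, and let $h_s$ be the symmetric part of $\nabla_H\sigma_s$. At $s=0$, $\partial_s(\phi_s^*\theta')(X)=\omega'(\eta,\sigma X)=0$. So $\phi_s^*\theta'|_H=O(s^2)$, together with all its derivatives on $M$. Consequently the first equations of (\ref{symp}) and (\ref{str}), the identity (\ref{Ricci}), and hence (\ref{div}), hold for $\phi_s$ up to $O(s^2)$.

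On a compact subset of $N$ we have $K'(Z_1,Z_2)\leq C|Z_1||Z_2||\omega'(Z_1,Z_2)|$, as one sees by removing from $Z_2$ its component along $J'Z_1$. Therefore $\int_MQ(h_s)\leq O(s^2)$. This integral vanishes at $s=0$, so its derivative vanishes there too. By (\ref{Qlim}), the derivative of $Q(h_s)$ at $0$ is $\frac2k\la\eta,\dot m_1+k\dot m_2\ra$. By (\ref{trk}), we conclude that $\int_M\la\eta,\tr_{g_k}\dot h\ra=0$.

Since $\dot\sigma X=\nabla_X\eta$, we have $\dot h(X,X)=\nabla^2_{X,X}\eta+R'(\eta,\sigma X)\sigma X$. For a $g_k$-orthonormal frame $(X_j)$ of $H$, integration by parts gives
$$\int_M\sum_j\bigl(|\nabla_{X_j}\eta|^2-K'(\eta,\sigma X_j)\bigr)=0.$$
The pairs $(\eta,\sigma X_j)$ are Legendrian, so $\nabla_H\eta=0$. The $g$-divergence of the horizontal form $\la\eta,\sigma\cdot\ra$ is then $\la\eta,\tr_gh\ra=-2dk|\eta|^2$. Integrating, we find $\eta=0$.
\end{pf}

\section{Optimality of the rigidity results}

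\head{A Sasakian manifold containing $M$}

Let $M$ be compact of type $\Omega$. We use the following standard facts (cf. \cite{BG}). The cone $M\times(0,\infty)$, with metric $ds^2+s^2(g|_H+4\theta^2)$, is K\"ahler with form $d(s^2\theta)$. Conversely, the link of a K\"ahler cone is Sasakian. The curvature tensor of the cone is annihilated by $\partial_s$ and $\xi$, and its sectional value on $X,Y\in H$ is
\begin{equation}\label{cone}
s^2\bigl(K(X,Y)-3\omega(X,Y)^2-|X\wedge Y|^2\bigr).
\end{equation}
The horizontal $\nabla$-geodesics are the horizontal geodesics of the link.

The product of the cones over $(M,\theta,J)$ and $(M,-\theta,-J)$ is the cone over a Sasakian manifold
$$N_0=M\times M\times(0,1),\qquad\theta_0=t\theta_1-(1-t)\theta_2,\qquad\xi_0=\xi_1-\xi_2.$$
Let $\phi_0(x)=(x,x,\frac23)$ and $S=\phi_0(M)$.

\begin{Le}\label{join} The map $\phi_0$ is horizontal with $f=\frac13$. It is isometric on $H$ and has $h=0$, while $v$ is nowhere zero and orthogonal to $\sigma(H)$. Near $S$, an orthonormal Legendrian pair of $N_0$, at small distance $\delta$ from the set of orthonormal pairs in $\sigma(H)$, has curvature $K_0\leq C\delta^2$.
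\end{Le}

\begin{pf} Both components of the cone over $\phi_0$ are dilations. So this cone, and hence $\phi_0$, is a totally geodesic isometric embedding, and $h=0$. Also $\sigma X=(X,X)$ and $v=\xi_1+\xi_2-\frac13(\xi_1-\xi_2)$.

For an orthonormal Legendrian pair, let $G_1,G_2$ be the Gram matrices, for $g$, of its components in the two copies of $H$. Let $G_3$ be the Gram matrix of the remaining components. With $t_1=t$ and $t_2=1-t$ we have $t_1G_1+t_2G_2+G_3=I$. Applying (\ref{cone}) to the three cones, and using $K\leq0$ on $M$, gives
$$K_0\leq1-t_1\det G_1-t_2\det G_2.$$
For $j=1,2$ we have $G_j=I+O(\delta)$, so $\det G_j=1+\tr(G_j-I)+O(\delta^2)$. The right-hand side is thus $\tr G_3+O(\delta^2)=O(\delta^2)$.
\end{pf}

We shall twice use the following consequence of Lemma \ref{conf}. If $u$ and $du$ vanish along the image of a horizontal map, then replacing $\theta'$ by $e^{2u}\theta'$ changes none of $f$, $v$, $h$ and $\phi^*A'|_H$. For the last one, note that the Hessian of $u$ annihilates the tangent spaces of the image.

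\head{The conclusion for targets with torsion}

\begin{Th}\label{vnot} Every compact $M$ of type $\Omega$ admits a horizontal pseudoharmonic embedding $\phi$ into a complete $CR$ manifold with nonpositive Legendrian curvature such that $\nabla_Hd\phi$ vanishes nowhere.
\end{Th}

\begin{pf} Fix an embedding $\iota$ of $M$ in a Euclidean space. On $N_0$ put $y=(\iota(x_1)-\iota(x_2),\,t-\frac23)$ and $\varrho=|y|^2$. Then $S=\{y=0\}$. Along $S$ we have $\ker dy=TS$ and, since $f\neq0$, $TS\cap H_0=\sigma(H)$ and $TS+H_0=TN_0$.

For an orthonormal Legendrian pair $(X,Y)$ near $S$, let $\ell^2=|dy(X)|^2+|dy(Y)|^2$. Its distance to the orthonormal pairs in $\sigma(H)$ is $O(|y|+\ell)$. We claim that, for a constant $C$,
\begin{equation}\label{three}
K_0(X,Y)\leq C(\varrho+\ell^2),\qquad\varrho_{X,X}+\varrho_{Y,Y}\geq\ell^2-C\varrho,\qquad|\nabla_H\varrho|^2\geq\varrho/C.
\end{equation}
The first inequality follows from Lemma \ref{join}. For the second, $\varrho_{X,X}=2|dy(X)|^2+2\,y\cdot y_{X,X}$. Here $y_{X,X}$ vanishes for $X\in\sigma(H)$, because $y\circ\phi_0=0$ and $h=0$, so it is $O(|y|+\ell)$ in general. For the third, every point near $S$ lies on a short horizontal geodesic leaving $S$ with unit velocity $Z\perp\sigma(H)$. Along it $y=s\,dy(Z)+O(s^2)$ with $dy(Z)\neq0$, so $\partial_s\varrho$ is comparable to $|y|$.

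For small $\epsilon$, let $N$ be the component of $\{\varrho<\epsilon\}$ containing $S$. Put $u=-\log(1-\varrho/\epsilon)$ and $\theta'=e^{2u}\theta_0$. With $\Lambda=(\epsilon-\varrho)^{-1}\geq1/\epsilon$, we have $du=\Lambda\,d\varrho$ and $u_{X,X}-u_X^2=\Lambda\varrho_{X,X}$. By (\ref{Khat}) and (\ref{three}),
$$e^{-2u}K'(X,Y)\leq(C-\Lambda)\ell^2+(C+C\Lambda-\Lambda^2/C)\varrho\leq0$$
when $\epsilon$ is small. The function $u$ is proper on $N$, and its gradient for the new metric is bounded because $e^{-u}\Lambda=1/\epsilon$. So $N$ is complete. The map $\phi_0:M\to N$ still has $h=0$ and $\phi_0^*A'|_H=0$, so it is pseudoharmonic. Finally $(\nabla_Xd\phi_0)JX=-\frac12|X|^2v\neq0$.
\end{pf}

\head{The bound on the torsion of the source}

\begin{Th}\label{beyond} Let $M$ be compact of type $(\Omega,k)$ with $k^2>d/(d+2)$. Then $M$ admits a horizontal pseudoharmonic embedding, with $h$ nowhere zero, into a $CR$ manifold with negative Legendrian curvature.
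\end{Th}

\begin{pf} Choose $\lambda$ with $d(1-k^2)<\lambda<2k^2$. Define a symmetric form $B$ on $H=H^+\otimes\C$, with values in $\R\oplus S^2_0H^+$, by
$$B(z,z)=\Bigl(\re(z\cdot z)-k|z|^2,\ \sqrt\lambda\,(\re z\otimes z)_0\Bigr).$$
Here $z\cdot z$ is the complex bilinear square and the index $0$ denotes the traceless part. By (\ref{trk}), $\tr_{g_k}B=0$. Put $\det B(X,Y)=\la B(X,X),B(Y,Y)\ra-|B(X,Y)|^2$. On the pair (\ref{flats}),
$$\det B=\bigl(k^2-1+\tfrac\lambda d\bigr)\cos^22t+\bigl(k^2-\tfrac\lambda2\bigr)\sin^22t>0.$$
All other planes have $K<0$. By compactness, after multiplying $B$ by a small constant, we have $K-\det B<0$ on all horizontal planes. Embedding the bundle of values isometrically in a trivial bundle, we write $B=(B_1,\dots,B_l)$.

We now realize $B$ as the tensor $h$ of a map. The field $\xi_0$ is nowhere tangent to $S$. So a neighbourhood of $S$ in $N_0$ is the product of a K\"ahler manifold $Y_0\supset S$ with an interval of the Reeb flow. In $TY_0$, the bundle $J\sigma(H)=\{(JX,-JX)\}$ meets $TS=\sigma(H)\oplus\R v$ only in $0$. Hence there are functions $\beta_j$ on $Y_0$, vanishing on $S$ together with their differentials, such that
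$$\nabla^2\beta_j(J\sigma X,J\sigma X)=-2B_j(X,X).$$
On $Y_0\times\C^l$, with coordinates $x_j+iy_j$ on $\C^l$, let $\varphi=\sum x_j\beta_j$. The form $\theta_0+\sum x_jdy_j-d\varphi\circ J$ defines a Sasakian structure near $S\times\{0\}$. Its transverse metric is the product metric plus $\gamma=\Lc\varphi$.

The function $\varphi$ vanishes to order three along $S\times\{0\}$. So $\gamma=0$ there, and $\phi=(\phi_0,0)$ is horizontal with $f=\frac13$. For $Z=\sigma X$, the scalar product of the change in $\nabla_ZZ$ with any vector $Z'$ is
$$(\nabla_Z\gamma)(Z,Z')-\tfrac12(\nabla_{Z'}\gamma)(Z,Z)=-\tfrac12\sum_jdx_j(Z')\,\nabla^2\beta_j(JZ,JZ).$$
Thus $h=\sum B_j\partial_{x_j}$, and $\phi$ is pseudoharmonic for $g_k$. All the vectors $(\nabla_X\sigma)Y$ are orthogonal to $\sigma(H)$. Differentiating this relation and using (\ref{Ricci}), we get, for orthonormal Legendrian pairs, the Gauss equation
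$$K'(\sigma X,\sigma Y)=K(X,Y)-\det B(X,Y)<0.$$

Finally, multiply the contact form by $e^{2\Lambda\varrho}$, where $\varrho$ is the squared Riemannian distance to $\phi(M)$ and $\Lambda$ is a constant. The map stays pseudoharmonic with the same $h$. By (\ref{Khat}), the Legendrian curvature along $\phi(M)$ decreases by $\Lambda(\varrho_{X,X}+\varrho_{Y,Y})$. This quantity is positive except on planes contained in $\sigma(H)$, where it is zero. For large $\Lambda$, the Legendrian curvature is therefore negative along $\phi(M)$, hence on a neighbourhood of it. We take this neighbourhood as the target.
\end{pf}

Theorems \ref{main}, \ref{limit} and \ref{beyond} give the following. As in \cite{Pe}, targets are not required to be complete.

\begin{Cor} Let $M$ be compact of type $(\Omega,k)$. All horizontal pseudoharmonic maps from $M$ to $CR$ manifolds with nonpositive Legendrian curvature are horizontally totally geodesic if and only if $k^2\leq d/(d+2)$.
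\end{Cor}

\head{The rank and the curvature bound}

\begin{Prop}\label{rankone} Let $M$ be a Sasakian circle bundle over a compact quotient $B$ of $\Omega$, of any rank, and let $\delta>0$. There is a horizontal pseudoharmonic map with $h\not\equiv0$ from $M$ to a compact Sasakian manifold whose horizontal sectional curvature is at most $\delta$. If $\Omega$ has rank one, the target can be chosen with nonpositive pseudo-Hermitian complex sectional curvature.
\end{Prop}

\begin{pf} Let $w$ be a nonconstant function on $B$, and put $\varphi(b_1,b_2)=\epsilon(w(b_1)-w(b_2))$. The quotient $N$ of $M\times M$ by the antidiagonal circle is a circle bundle over $B\times B$. For small $\epsilon$, the form $\theta_1+\theta_2-d\varphi\circ J$ makes it Sasakian, with transverse metric $(g+\epsilon\Lc w)\oplus(g-\epsilon\Lc w)$.

The map $\phi(x)=[x,x]$ has $\phi^*\theta'=2\theta$. It covers the diagonal map, which is holomorphic and hence harmonic, so $\phi$ is pseudoharmonic. If $h$ vanished, $\Lc w$ would be parallel and $w$ would be constant. The sectional curvature is at most $O(\epsilon)$. In rank one the curvature operator of $B$ is negative definite on $(1,1)$-forms, and this persists for $g\pm\epsilon\Lc w$. The product then has nonpositive curvature operator.
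\end{pf}

\section{Non-rigidity for targets with negative pseudo-Hermitian curvature}

For targets with torsion, $K$ cannot be replaced by $K^\Wc$ in Theorem \ref{main}.

\begin{Th}\label{flex} Let $M$ be any compact contact metric manifold. There exist a compact $CR$ manifold $N$ and a horizontal pseudoharmonic embedding $\phi:M\to N$ such that:\\
(i) The curvature operator of $R'^\Wc$ is negative definite on $(1,1)$-forms. In particular, the pseudo-Hermitian sectional curvature of $N$ is negative and its pseudo-Hermitian complex sectional curvature is nonpositive.\\
(ii) $\phi$ is isometric on $H$, and $\phi^*\theta'=f\theta$ for a constant $f>0$.\\
(iii) $\phi$ is not horizontally totally geodesic.
\end{Th}

In this section $g$ and $\nabla$ are those of the given structure on $M$. We write $m=\dim H$ and $\Delta=\tr_H\nabla^2$, and $(\cdot|\cdot)$ denotes a Hermitian product. The proof needs the following lemma.

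\begin{Le}\label{nash} There are a constant $f>0$ and an isometric embedding $\psi:(M,g)\to\C^n$ of constant norm such that
\begin{equation}\label{psi}
\im(d\psi|\psi)=2f\theta,\qquad\im(d\psi|\Delta\psi-m\psi)=0.
\end{equation}
Moreover, the last $l$ components of $\psi$ are real and embed $M$ in $\R^l$, and the symmetric part of $\nabla^2\psi$ on $H$ is not everywhere pure trace.
\end{Le}

\begin{pf} Every $1$-form on $M$ is a finite sum $\sum r_j^2\,db_j$, where $b_j$ is defined near the support of $r_j$ and $\nabla_Hb_j\neq0$ there. To see this, use charts whose coordinates have nonzero horizontal gradients, a partition of unity by squares, and the identity $4s=(s+1)^2-(s-1)^2$. We construct $\psi=(\psi_1,\dots,\psi_4)$ in four blocks.

Write $\theta=\sum r_j^2db_j$ and put $\psi_1=\sqrt{2f}\,(r_je^{ib_j})_j$. This gives the first equation of (\ref{psi}), and $d\psi_1$ is small for small $f$.

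For $z=re^{i\lambda b}$ with $\lambda$ constant, we have
$$\im(\bar z\,dz)=\lambda r^2db,\qquad\im(\overline{\Delta z}\,dz)=-\lambda^3r^2|\nabla_Hb|^2db+\lambda\beta,$$
with $\beta$ independent of $\lambda$. Consider the three functions $(6\Lambda^3)^{-1/2}re^{i\lambda b}$ with $\lambda=-2\Lambda,\Lambda,\Lambda$. Together they contribute $0$ to the first expression in (\ref{psi}), $r^2|\nabla_Hb|^2db$ to the second, and $O(1/\Lambda)$ to the induced metric. So finitely many such triples form a block $\psi_2$, with small differential, such that $(\psi_1,\psi_2)$ satisfies (\ref{psi}).

Real components do not affect (\ref{psi}). Let $t$ be a $C^1$-small real function whose symmetrized horizontal Hessian is somewhere not pure trace. Put $\psi_3=(t,(C-t^2-|\psi_1|^2-|\psi_2|^2)^{1/2})$ with $C$ large. Then $g-\sum_{j\leq3}|d\psi_j|^2$ is a Riemannian metric. By Nash's theorem \cite{Na}, it is induced by an embedding $\psi_4$ in a real Euclidean space. Wrapping each coordinate axis isometrically on a large circle, we may suppose $|\psi_4|$ constant.
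\end{pf}

\noindent Proof of Theorem \ref{flex}. We may suppose $n\geq3$. Give $\C^{n+1}$ the form $(Z|Z')=-Z_0\bar Z'_0+\sum_{j\geq1}Z_j\bar Z'_j$. The quadric $N_1=\{(Z|Z)=-1\}$, with contact form $\theta_1=\frac12\im(dZ|Z)$, is a Sasakian circle bundle over the complex hyperbolic ball $\mathbb B^n$ of holomorphic curvature $-4$. Its horizontal space at $Z$ is $Z^\perp$, and horizontal covariant derivatives are obtained by projection onto $Z^\perp$.

Let $\phi=((1+|\psi|^2)^{1/2},\psi):M\to N_1$. By (\ref{psi}), $\phi^*\theta_1=f\theta$. The map is isometric on $H$, and
$$h(X,X)=\nabla^2_{X,X}\phi-|X|^2\phi,\qquad\eta:=\tr_Hh=\Delta\phi-m\phi.$$
Since $\tr A=0$, the operator $\Delta$ is also the horizontal trace of the Levi-Civita Hessian, so $\Delta\psi$ is normal to $\psi(M)$. Together with (\ref{psi}), this gives $(d\phi|\eta)=0$ on $TM$. Let $\Sigma\subset\mathbb B^n$ be the projection of $\phi(M)$, which is a rescaled copy of $\psi(M)$. Then $\eta$ defines a vector field along $\Sigma$ orthogonal to both $T\Sigma$ and $JT\Sigma$.

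We claim that for every $\epsilon>0$ there is a compactly supported function $u$ on $\mathbb B^n$ with
\begin{equation}\label{u}
u=0\ \mbox{ and }\ \operatorname{grad}u=\eta/m\ \mbox{ along }\Sigma,\qquad|\Lc u(X)|\leq\epsilon|X|^2\ \mbox{ everywhere}.
\end{equation}
Let $\gamma$ be the complex linear form along $\Sigma$ whose real part is dual to $\eta/m$. It vanishes on $T\Sigma$. Write $\zeta=(z,w)\in\C^{n-l}\times\C^l$. The coordinate $w$ embeds $\Sigma$ in $\R^l$; let $\pi$ be a smooth left inverse defined near $w(\Sigma)$. For real $w$ put
$$F(z,w)=\gamma_{\pi(w)}\bigl(\zeta-\pi(w)\bigr).$$
Along $\Sigma$ we have $F=0$, and $dF=\gamma$ on $\C^{n-l}\times\R^l$. The function $F$ is complex affine in $z$. Approximate its coefficients in the $C^3$ norm by polynomials in $w$. Since $\C^{n-l}\times\R^l$ spans $\C^n$ over $\C$, we obtain holomorphic polynomials $F_j$ whose $1$-jets along $\Sigma$ tend to $(0,\gamma)$ in $C^2(\Sigma)$.

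The error in the $1$-jet of $\re F_j$ is corrected by a function $u_j$ which is affine on the fibres of a tubular neighbourhood of $\Sigma$, multiplied by a fixed cut-off. Then $u_j\to0$ in $C^2$, and we fix $j$ with $|\Lc u_j|\leq\epsilon/2$. Let $\varrho=-\log(1-|\zeta|^2)$, let $\chi$ be a compactly supported function equal to $1$ near $0$, and put
$$u=\chi(\varrho/\Lambda)\re F_j+u_j.$$
The quantities $F_j$, $dF_j$, $d\varrho$ and $\Lc\varrho$ are bounded for the hyperbolic metric, and $\Lc\re F_j=0$. So the first term contributes $O(1/\Lambda)$ to $\Lc u$. This proves (\ref{u}) for large $\Lambda$.

Now give $N_1$ the contact form $e^{2u}\theta_1$. By (\ref{Hhat}), its holomorphic pseudo-Hermitian curvatures at a point are
$$-4e^{-2u}\bigl(1+|U|^2+\Lc u(X)\bigr),\qquad|X|=1.$$
These values determine $\hat R^\Wc$. Up to a positive factor, $\hat R^\Wc$ is thus everywhere within $O(\epsilon)$ of the curvature tensor of $\mathbb B^n$. Hence (i) holds for small $\epsilon$. Property (ii) persists because $u=0$ on $\Sigma$.

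Along $\phi$ we have $u_{\sigma X}=u_{J\sigma X}=0$, so (\ref{C}) gives
$$\hat h(X,X)=h(X,X)-|X|^2\eta/m=\nabla^2_{X,X}\phi-|X|^2\Delta\phi/m.$$
This form is traceless, and it is not identically zero by Lemma \ref{nash}. Differentiating $u_{J\sigma X}=0$ and using (\ref{Ahat}), we get $\hat A(\sigma X,\sigma X)=-\frac2m\la\eta,Jh(X,X)\ra$. Its trace is $-\frac2m\la\eta,J\eta\ra=0$. So $\phi$ is pseudoharmonic and satisfies (iii).

It remains to make the target compact. The group $SU(n,1)$ has a torsion-free cocompact lattice \cite{Bo2}, which is residually finite because it is finitely generated and linear. It therefore has a subgroup $\Gamma$ of finite index whose nontrivial elements move the compact set $\Sigma\cup\operatorname{supp}u$ off itself. Replace $u$ by the sum of its $\Gamma$-translates and take $N=\Gamma\backslash N_1$. $\Box$

\end{document}
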